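# A short proof of the Rollin–Singer theorem on Kähler surfaces of constant scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rollin and Singer constructed constant scalar curvature Kähler (cscK) metrics on resolutions of flat orbifold ruled surfaces. We prove their theorem without quoting a gluing theorem or an existence theorem for asymptotically locally Euclidean (ALE) metrics. The uniform linear estimate needed for gluing follows from Hardy's inequality and one hole-filling step.

## 1. Introduction

### The theorems

Let $\Sigma=U/G$ be a compact good orbifold Riemann surface. Here $G=\pi_1^{\rm orb}(\Sigma)$ acts isometrically on $U$, which is the sphere, the plane or the hyperbolic plane. A homomorphism $\rho:G\to SO(3)=SU(2)/\pm1$ defines the orbifold
$$M_\rho=(U\times\mathbb{CP}^1)/G .$$
Any product of constant curvature metrics on the factors descends to a cscK metric on $M_\rho$.

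As in Rollin and Singer's construction, $\rho$ is assumed injective on the stabilizers of points of $U$, so that the orbifold points of $M_\rho$ are isolated (see Remark 7). Blow-ups may have infinitely near centres. We write $S$ for scalar curvature.

**Theorem 1** ([RS2, Theorem C]). *Suppose that $\Sigma$ has no nonzero holomorphic vector field and that $\rho(G)$ fixes no point of $\mathbb{CP}^1$. Let $\omega$ be a product metric on $M_\rho$ as above. Let $b:X\to M_\rho$ be the minimal resolution, or any further blow-up of it.*

*Then $X$ has no nonzero holomorphic vector field, and it carries cscK metrics $\omega_n$ with $[\omega_n]\to b^*[\omega]$ and $S(\omega_n)\to S(\omega)$. If $S(\omega)=0$, one can take $S(\omega_n)=0$.*

**Theorem 2** ([RS2, Theorems A and B]). *For $k=6,7,8,9$ there is a $k$-point blow-up $X_k$ of $\mathbb{CP}^1\times\mathbb{CP}^1$, with no nonzero holomorphic vector field, such that the following hold.*

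*(A) Let $k\le8$, and let $F$ be a general fibre of the first projection. As $\omega$ ranges over the cscK metrics on $X_k$ with $S>0$, the numbers $[\omega]\cdot F/\sqrt{[\omega]^2}$ are dense in $(0,\infty)$.*

*(B) The surface $X_9$ has a scalar-flat Kähler metric. As $\omega$ ranges over its cscK metrics, the numbers $c_1\cdot[\omega]/\sqrt{[\omega]^2}$ are dense in $\mathbb R$. The same holds for every further blow-up of $X_9$.*

### Previous proofs

The proof in [RS2] uses the ALE metrics of Calderbank–Singer [CS], the gluing theorem of Arezzo–Pacard [AP], and a separate gluing theorem [RS1] when $S=0$. Theorem 2 is then deduced through the Mehta–Seshadri theorem.

The shortest route I know in the later literature combines two improvements.

- Apostolov–Rollin [AR] found explicit orbifold ALE metrics, with which a singularity can be resolved one curve at a time.
- Székelyhidi [S1], [S2, Chapter 8] replaced the matching of Cauchy data in [AP] by a single fixed point argument; see also Biquard–Rollin [BR].

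The main work on this route is to invert the linearized operator with controlled norm. That step rests on the theory of elliptic operators in weighted spaces on the noncompact pieces, and on the indicial roots of $\Delta^2$. In [S1, S2], complex dimension two also needs separate treatment.

There is also a variational approach, due to Boucksom–Jonsson–Trusiani [BJT]. It is much more general, but it relies on pluripotential theory and the Chen–Cheng existence theorem.

### What is new

The new ingredient is the proof of the uniform linear estimate, in Lemmas 5 and 6. We first prove a *first-order* Hardy inequality for $\bar\partial$ on vector fields. Widman's hole-filling trick [W] turns it into the required fourth-order estimate, with some small exponent $a>0$. Any positive exponent suffices to correct the crudest glued metric.

Consequently we need no indicial roots, no Fredholm theory on noncompact spaces, no study of the fourth-order kernel on the pieces, and no Green's function correction. The same argument handles resolutions, blow-ups and the case $S=0$. Theorem 2 follows without parabolic bundles.

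The local models and the induction are those of [AR]; we verify the models directly from a closed formula for the potential. The fixed point scheme is the standard one of [S2].

### Standard facts used

We use interior elliptic estimates, the Fredholm alternative on a compact orbifold, the theorems of Rellich and Hartogs, and the Euclidean Poincaré and Hardy inequalities. From surface theory we use the Hirzebruch–Jung resolution and elementary facts on ruled surfaces [BHPV].

We normalize $S=g^{j\bar k}R_{j\bar k}$, which is half the Riemannian scalar curvature. A cscK metric on a compact orbifold surface satisfies
$$S=4\pi\,c_1\cdot[\omega]/[\omega]^2. \tag{1}$$
For real $v$, put $Dv=\bar\partial\nabla^{1,0}v$ and $Lv=\operatorname{Re}D^*Dv$. The operator $L$ is self-adjoint with principal part $\Delta^2$, and by [S2, Chapter 4],
$$\frac{d}{ds}\Big|_{s=0}S(\omega+s\,i\partial\bar\partial v)=-Lv+\operatorname{Re}\langle\partial S(\omega),\partial v\rangle. \tag{2}$$

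## 2. The local model

Let $1\le p\le q$ be coprime and put $(a_1,a_2)=(1,p)$. Let $\Gamma$ be the group of $q$-th roots of unity, acting on $\mathbb C^2$ with weights $(1,p)$. The origin of $\mathbb C^2/\Gamma$ is said to have type $\frac1q(1,p)$. Its *weighted blow-up* is
$$Y=\{(u_1,u_2,w):(u_1,u_2)\neq0\}/\mathbb C^*\longrightarrow\mathbb C^2/\Gamma,\qquad z_j=w^{a_j/q}u_j,$$
where $\mathbb C^*$ acts with weights $(1,p,-q)$. This map contracts $E=\{w=0\}$ and is an isomorphism elsewhere. For $p=q=1$ it is the ordinary blow-up.

The chart $u_1=1$ is smooth. If $p>1$, the chart $u_2=1$ has one singular point. It has type $\frac1p(1,p')$, where $q=ep-p'$ and $0<p'<p$. Repeating the construction at that point is the Hirzebruch–Jung algorithm. For $q>1$ it ends with the minimal resolution.

Write $r=|z|$.

**Lemma 3.** *The orbifold $Y$ has a scalar-flat Kähler form $\eta$ that equals $i\partial\bar\partial(r^2+\psi)$ off $E$, where $\nabla^k\psi=O(r^{-k}\log r)$ as $r\to\infty$, for every $k\geq 0$.*

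*Proof.* For $x>0$ put
$$P=x(x+q),\qquad \xi=\frac{x}{x+q},\qquad A_j=(x+q)\,\xi^{a_j/q}.$$
Then $(\log\xi)'=q/P$ and $(\log A_j)'=(x+a_j)/P$, and $A_j$ increases from $0$ to $\infty$. So the equations
$$\sigma_j=|z_j|^2/A_j(x),\qquad\sigma_1+\sigma_2=1$$
define smooth functions $x,\sigma_1,\sigma_2$ of $z\ne0$. Set $\eta=i\partial\bar\partial\Phi$, where
$$\Phi=x+p\sigma_1+\sigma_2+\frac pq\log\xi+(1+p-q)\log(x+q).$$

*Scalar curvature.* Work where $z_1z_2\neq0$. Put $y_j=\log|z_j|^2$ and $W=x+\sigma_1+p\sigma_2$. Using $d\sigma_2=-d\sigma_1$, we find
$$dy_j=\frac{d\sigma_j}{\sigma_j}+\frac{x+a_j}{P}\,dx,\qquad d\Phi=(x+p)\sigma_1\,dy_1+(x+1)\sigma_2\,dy_2 .$$
Write $\Phi_j$ and $\Phi_{jk}$ for derivatives in $y$. It follows that
$$\sum\Phi_{jk}\,dy_jdy_k=\sum d\Phi_j\,dy_j=W\Big(\frac{dx^2}{P}+\frac{d\sigma_1^2}{\sigma_1\sigma_2}\Big),\qquad dy_1\wedge dy_2=\frac{W\,d\sigma_1\wedge dx}{P\sigma_1\sigma_2}.$$
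Thus $\eta>0$ and $\det(\Phi_{jk})=P\sigma_1\sigma_2$. In the coordinates $z$ this says
$$\det(\Phi_{z_j\bar z_k})=\frac{P}{A_1A_2}=\xi^{\,1-(1+p)/q}. \tag{3}$$
The volume form is a constant times $W\,dx\,d\sigma_1\,d\arg z_1\,d\arg z_2$. So the Laplacian of a function $f(x)$ is a constant times $(Pf')'/W$. Hence $\log\xi$ is harmonic, and (3) gives $S(\eta)=0$.

*Extension over $E$.* Define $\lambda(u,w)>0$ by
$$(\lambda|u_1|^2+\lambda^p|u_2|^2)(1-|w|^2\lambda^{-q})=q .$$
On the interval where the left side is positive, it increases from $0$ to $\infty$ with positive $\lambda$-derivative. So $\lambda$ is well defined and smooth, also at $w=0$. Substitution shows that
$$\xi=|w|^2\lambda^{-q},\qquad x+q=\frac q{1-\xi},\qquad\sigma_j=\frac{\lambda^{a_j}|u_j|^2}{x+q}.$$
Hence $\Phi-\frac pq\log|w|^2$ is smooth in both charts of $Y$, and $\eta$ extends smoothly.

In each chart, the Jacobian of $z$ is a nonzero constant times $w^{(1+p)/q-1}$. By (3), the determinant of $\eta$ in the chart is a positive constant times $\lambda^{1+p-q}$. So $\eta$ is nondegenerate everywhere. It is positive on a dense set, and hence everywhere.

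*Infinity.* The function $v=x/r^2$ solves
$$v=\sum_j|z_j/r|^2\,(1+qr^{-2}/v)^{a_j/q-1}.$$
By the implicit function theorem, $v$ is a smooth function of $(r^{-2},z/r)$ up to $r^{-2}=0$, where it equals $1$. Therefore $\Phi-r^2-(1+p-q)\log r^2$ is also a smooth function of these variables. This gives the bounds on $\psi=\Phi-r^2$. ∎

## 3. Gluing in one curve

**Proposition 4.** *Let $(M,\omega)$ be a compact connected cscK orbifold surface with isolated singularities and no nonzero holomorphic vector field. Let $b:\widetilde M\to M$ be the weighted blow-up at a point $o$ of type $\frac1q(1,p)$, possibly a smooth point. Let $\theta$ be a closed real $(1,1)$-form on $M$ that vanishes near $o$. Then, for all large $R$, the class*
$$b^*\big(R^2[\omega]+[\theta]\big)-\frac{2\pi p}{q}[E] \tag{4}$$
*contains a cscK metric.*

The form $\theta$ is needed only to obtain $S=0$ exactly in Theorem 1. Throughout this section $R$ is large, and constants $C$ are independent of $R$.

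### 3.1. The approximate solution

In a uniformizing chart at $o$, make a linear change of coordinates so that
$$\omega=i\partial\bar\partial(|\zeta|^2+h),\qquad h=O(|\zeta|^3),$$
with $h$ invariant under $\Gamma$. This change lifts to $Y$: if $p=1$ every linear change does, and if $p>1$ the axes are already orthogonal, so a diagonal change suffices. After scaling $\omega$, we may assume that the chart contains $\{|\zeta|<2\}$ and that $\theta$ vanishes there.

Put $z=R\zeta$. This identifies a neighbourhood of $E$ in $\widetilde M$ with $\{r<2R\}\subset Y$. There $R^2\omega=i\partial\bar\partial(r^2+h_R)$, where $h_R(z)=R^2h(z/R)$.

Let $K=R^{1/3}$. Fix a smooth function $\chi_0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
$$\omega_R=\begin{cases}\eta& r\le K,\\ i\partial\bar\partial\big(r^2+\chi_0(r/K)\psi+(1-\chi_0(r/K))h_R\big)&K\le r\le 2K,\\ R^2\omega+\theta&\text{elsewhere.}\end{cases}$$
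On the middle annulus,
$$|\nabla^k\psi|+|\nabla^kh_R|\le C_kK^{-k}\log K. \tag{5}$$
So $\omega_R$ is Kähler, and it is uniformly equivalent to the flat metric on $\{1\le r\le R\}$. Since $\Phi-\frac pq\log|w|^2$ is smooth, the Poincaré–Lelong formula shows that $[\omega_R]$ is the class (4). From now on $D$, $L$, pointwise norms and integrals refer to $\omega_R$.

**The length scale.** Let $\ell$ be a smooth nondecreasing function of $r$ that equals $1$ for $r\le1$, equals $r$ for $2\le r\le R/2$, and equals $R$ for $r\ge R$. Choose it so that $\ell$ is a fixed function of $r$ on $[1,2]$, and $\ell/R$ is a fixed function of $r/R$ on $[R/2,R]$. Extend it by $R$ to the rest of $\widetilde M$.

Put $t=\log\ell$ and $T=\log R$. Then $\widetilde M$ consists of three parts:

- a fixed compact piece $\{t\le1\}$ of $Y$;
- a neck $\{1\le t\le T-1\}$, on which $\ell=r$;
- a fixed compact piece $\{t\ge T-1\}$ of $M\setminus\{o\}$.

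**Charts and norms.** Take fixed finite families of uniformizing coordinate balls whose half-balls cover $\{r\le2\}\subset Y$ and $M\setminus\{|\zeta|<1/2\}$. Add the Euclidean balls with centre $z$ and radius $|z|/2$, for $2\le|z|\le R/2$. Rescale each ball $B$ to be the unit ball, and let $\ell_B$ be the value of $\ell$ at its centre.

The following hold uniformly in $B$ and $R$. The chart has bounded multiplicity. The form $\ell_B^{-2}\omega_R$ is uniformly positive. Both $\ell_B^{-2}\omega_R$ and $t-\log\ell_B$ are bounded in every $C^k(B)$.

Fix $\alpha\in(0,1)$. For an exponent $a\in(0,1)$, to be chosen in Lemma 6, set
$$\|f\|_0=\sup_B\ \ell_B^{4-a}\|f\|_{C^{0,\alpha}(B)},\qquad\|\varphi\|_4=\sup_B\ \ell_B^{-a}\|d\varphi\|_{C^{3,\alpha}(B)} .$$
The second is a norm on $C^{4,\alpha}(\widetilde M)/\mathbb R$. Using half-balls instead gives uniformly equivalent norms.

We have $|f|\le C\|f\|_0\,\ell^{a-4}$ and $|d\varphi|\le C\|\varphi\|_4\,\ell^{a-1}$. Radial integration therefore gives, for $\tau\ge1$,
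$$\int_{t\le\tau}|f|\le C_a e^{a\tau}\|f\|_0,\qquad \operatorname*{osc}_{t\le\tau}\varphi\le C_ae^{a\tau}\|\varphi\|_4 . \tag{6}$$

### 3.2. The linear estimate

**Lemma 5.** *Every $C^1$ vector field $V$ of type $(1,0)$ on $\widetilde M$ satisfies*
$$\int\ell^{-2}|V|^2\le C\int|\bar\partial V|^2 .$$

*Proof.* Suppose not. Then there are $R_n\to\infty$ and $V_n$ with $\int\ell^{-2}|V_n|^2=1$ and $\int|\bar\partial V_n|^2\to0$. Apply the interior estimate for $\bar\partial$ and Rellich's theorem. After passing to a subsequence, $V_n$ converges in $L^2_{\rm loc}(Y,\eta)$, and $R_n^2V_n$ converges in $L^2_{\rm loc}(M\setminus\{o\},\omega)$. Both limits are holomorphic.

The limit on $M\setminus\{o\}$ extends over $o$ by Hartogs' theorem, so it is zero by hypothesis.

The limit on $Y$ lifts to $\mathbb C^2\setminus\{0\}$. Its components extend to entire functions $f$ with $\int_{r>1}r^{-2}|f|^2<\infty$. The spherical means of $|f|^2$ are nondecreasing in $r$, so this limit is also zero.

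Hence the integral of $\ell^{-2}|V_n|^2$ over $\{t\le2\}\cup\{t\ge T-2\}$ tends to $0$.

For compactly supported $f$ on flat $\mathbb C^2$, Hardy's inequality and integration by parts give
$$\int r^{-2}|f|^2\le\int|\nabla f|^2=4\sum_j\int|\partial f/\partial\bar z_j|^2 .$$
Take $\chi(t)$ supported in $[1,T-1]$ and equal to $1$ on $[2,T-2]$, with $|\chi'|\le C$. Applying the inequality to the components of the lift of $\chi V_n$ gives
$$\int\ell^{-2}|\chi V_n|^2\le C\int|\bar\partial V_n|^2+C\int_{\operatorname{supp}d\chi}\ell^{-2}|V_n|^2\longrightarrow0 .$$
So $\int\ell^{-2}|V_n|^2\to0$, a contradiction. ∎

**Lemma 6.** *There is $a\in(0,1)$, independent of $R$, such that $\|\varphi\|_4\le C\|L\varphi\|_0$ for all real $\varphi\in C^{4,\alpha}(\widetilde M)$.*

*Proof.* Until $a$ is chosen, only constants written $C_a$ depend on it. Put $N=\|\varphi\|_4$, $N'=\|L\varphi\|_0$ and
$$I(\tau)=\int_{t\le\tau}\big(|D\varphi|^2+\ell^{-2}|d\varphi|^2\big).$$
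We claim that, for all $\tau\ge1$,
$$I(\tau)\le C_0\big(I(\tau+1)-I(\tau)\big)+C_aNN'e^{2a\tau}, \tag{7}$$
where $C_0$ is independent of $a$ and $R$.

Suppose first that $\tau\le T-2$. Let $A$ be the annulus $\{\tau\le t\le\tau+1\}$. Let $u$ be $\varphi$ minus its mean over $A$, and let $\chi=\chi_0(t-\tau+1)$.

The Poincaré inequality on $A$ reads $\int_A\ell^{-4}u^2\le C\int_A\ell^{-2}|d\varphi|^2$. Since $|d\chi|\le C\ell^{-1}$ and $|D\chi|\le C\ell^{-2}$, the Leibniz rule gives
$$\int_A|D(\chi u)|^2\le C\big(I(\tau+1)-I(\tau)\big).$$
Outside $A$, the functions $|D(\chi u)|^2$ and $\operatorname{Re}\langle D\varphi,D(\chi u)\rangle$ agree. Apply Lemma 5 to $\nabla^{1,0}(\chi u)$, and then integrate by parts:
$$I(\tau)\le C\int|D(\chi u)|^2\le C\Big|\int\chi u\,L\varphi\Big|+C\big(I(\tau+1)-I(\tau)\big).$$
By (6), $|\int\chi uL\varphi|\le C_aNN'e^{2a\tau}$. This proves (7) in this case.

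If $\tau>T-2$, take $\chi=1$ and let $u$ be $\varphi$ minus its mean over $\widetilde M$. The same argument applies, with no annulus term. So (7) holds for all $\tau\ge1$.

Now add $C_0I(\tau)$ to both sides of (7). The finite number $m=\sup_{\tau\ge1}e^{-2a\tau}I(\tau)$ then satisfies
$$m\le\frac{C_0\,e^{2a}}{1+C_0}\,m+C_aNN' .$$
Fix $a$ so small that $C_0e^{2a}<1+C_0$. Then $m\le CNN'$.

In real dimension four, $\int\ell^{-2}|d\varphi|^2$ over a chart $B$ is comparable to the Euclidean Dirichlet integral on the unit ball. So, by the Poincaré inequality, there is a constant $c_B$ with
$$\|\varphi-c_B\|_{L^2(B)}\le C\ell_B^a\sqrt{NN'},$$
where the norm is Euclidean. The operator $\ell_B^4L$ is uniformly elliptic on $B$, with coefficients bounded in every $C^k$. The interior Schauder estimate gives
$$\|d\varphi\|_{C^{3,\alpha}(\frac12B)}\le C\big(\|\ell_B^4L\varphi\|_{C^{0,\alpha}(B)}+\|\varphi-c_B\|_{L^2(B)}\big)\le C\ell_B^a\big(N'+\sqrt{NN'}\big).$$
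Thus $N\le C(N'+\sqrt{NN'})$, and so $N\le CN'$. ∎

### 3.3. Proof of Proposition 4

By Lemma 6, the kernel of $L$ consists of the constants. By the Fredholm alternative, each $f\in C^{0,\alpha}$ determines a unique $\mathcal Gf\in C^{4,\alpha}/\mathbb R$ with $L\mathcal Gf=f-\bar f$, where $\bar f$ is the mean of $f$.

The volume of $\widetilde M$ is comparable to $R^4$. So (6) gives $|\bar f|\le CR^{a-4}\|f\|_0$, that is, $\|\bar f\|_0\le C\|f\|_0$. Hence
$$\|\mathcal Gf\|_4\le C\|f\|_0 .$$

*The error.* Let $f_R=S(\omega_R)-R^{-2}S(\omega)$. The following bounds hold, together with all derivatives in the charts $B$.

- On $\{r\le K\}$ we have $S(\omega_R)=0$, so $\ell^4f_R=O(K^4R^{-2})=O(K^{-2})$.
- On $\{K\le r\le2K\}$, (5) gives $\ell^4f_R=O(\log K)$.
- Elsewhere, $f_R$ vanishes off the support of $\theta$. On that support $\ell=R$, and
$$\ell^4f_R=R^2\big(S(\omega+R^{-2}\theta)-S(\omega)\big)=O(1).$$

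Therefore, with $\delta=K^{-a}\log K$,
$$\|f_R\|_{C^2(B)}\le C\delta\,\ell_B^{a-4}. \tag{8}$$
Note that $\delta\to0$ as $R\to\infty$.

*The nonlinear term.* Define $Q$ by
$$S(\omega_R+i\partial\bar\partial\varphi)=S(\omega_R)-L\varphi+Q(\varphi).$$
On $B$, the left side equals $\ell_B^{-2}S(\ell_B^{-2}\omega_R+\ell_B^{-2}i\partial\bar\partial\varphi)$. Since $\ell_B\ge1$,
$$\|\ell_B^{-2}i\partial\bar\partial\varphi\|_{C^{2,\alpha}(B)}\le C\ell_B^{a-2}\|\varphi\|_4\le C\|\varphi\|_4 .$$
So $\omega_R+i\partial\bar\partial\varphi$ is positive when $\|\varphi\|_4$ is below a fixed small constant.

Scalar curvature is a smooth map from $C^{2,\alpha}$ metrics on the unit ball to $C^{0,\alpha}$ functions. Its second derivative is bounded on bounded, uniformly positive sets. For $\varphi$ as above, this gives
$$\|(dQ_\varphi-dQ_0)v\|_0\le C\|\varphi\|_4\|v\|_4 .$$
By (2), $dQ_0v=\operatorname{Re}\langle\partial f_R,\partial v\rangle$. By (8), its norm is at most $C\delta\|v\|_4$. Hence
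$$Q(0)=0,\qquad\|dQ_\varphi\|\le C(\delta+\|\varphi\|_4).$$

*The fixed point.* For large $R$, the map $\varphi\mapsto\mathcal G(f_R+Q(\varphi))$ is therefore a contraction of the ball $\|\varphi\|_4\le\sqrt\delta$ into itself. At its fixed point, $f_R+Q(\varphi)-L\varphi$ is constant. So $\omega_R+i\partial\bar\partial\varphi$ is cscK. It is smooth by elliptic regularity. ∎

## 4. Proof of Theorem 1

*Vector fields.* We first check that $M_\rho$ has no nonzero holomorphic vector field (compare [RS1]). Lift such a field to $U\times\mathbb{CP}^1$. Its $U$-component is constant on the compact fibres, so it defines a holomorphic field on $\Sigma$ and therefore vanishes.

The field is thus an equivariant holomorphic map
$$v:U\to H^0(T\mathbb{CP}^1)=\mathfrak{so}(3)\otimes\mathbb C .$$
The function $|v|^2$ descends to the compact space $\Sigma$, and $\partial_z\partial_{\bar z}|v|^2=|v'|^2$ in a local coordinate. By the maximum principle, $v$ is constant. Its real and imaginary parts are then vectors in $\mathfrak{so}(3)=\mathbb R^3$ fixed by $\rho(G)$. They vanish because $\rho(G)$ fixes no point of the sphere.

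*Induction.* The singularities of $M_\rho$ are isolated and cyclic. By §2, the map $X\to M_\rho$ is a finite composition of weighted blow-ups $b:\widetilde M\to M$. By Hartogs' theorem, each step preserves the absence of holomorphic vector fields.

At each step, apply Proposition 4 with $\theta=0$, and divide the resulting metric by $R^2$. Its class tends to $b^*[\omega]$ as $R\to\infty$. Since $c_1(\widetilde M)\cdot b^*[\omega]=c_1(M)\cdot[\omega]$, formula (1) shows that its scalar curvature tends to $S(\omega)$. Choosing the successive values of $R$ large enough gives the metrics $\omega_n$.

*The scalar-flat case.* If $c_1(M)\cdot[\omega]=0$, the product of $c_1(\widetilde M)$ with the class (4) is
$$c_1(M)\cdot[\theta]-\frac{2\pi p}q\,c_1(\widetilde M)\cdot[E], \tag{9}$$
which does not depend on $R$.

On $M_\rho$, the class of a general fibre is a real $(1,1)$-class whose product with $c_1$ is $2$. The same is true of its pull-back at every stage. Represent it by a form vanishing near $o$, by subtracting $i\partial\bar\partial$ of a cut-off local potential. Take for $\theta$ the multiple of this form that makes (9) zero. By (1), the new metric is again scalar-flat, and the induction proceeds as before. ∎

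## 5. Proof of Theorem 2

*The orbifolds.* As in [RS2, §5], we use explicit representations.

For (A), let $U=\mathbb{CP}^1$, let $G\subset SO(3)$ be the Klein four-group, and let $\rho$ be the inclusion. Then $\Sigma$ is a sphere with orbifold points of orders $(2,2,2)$, and $\chi^{\rm orb}=1/2$.

For (B), let $\Sigma$ be the double of a hyperbolic quadrilateral with angles $\pi/2,\pi/2,\pi/2,\pi/3$. Then $\chi^{\rm orb}=-1/6$ and
$$G=\langle\gamma_1,\dots,\gamma_4\mid\gamma_1^2=\gamma_2^2=\gamma_3^2=\gamma_4^3=\gamma_1\gamma_2\gamma_3\gamma_4=1\rangle .$$
Send $\gamma_1,\gamma_2$ to half-turns about two horizontal axes at angle $\pi/6$, ordered so that their product is the rotation by $\pi/3$ about the vertical axis. Send $\gamma_3,\gamma_4$ to the rotations by $\pi$ and $2\pi/3$ about the vertical axis.

In both cases $\rho$ is injective on stabilizers, and $\rho(G)$ fixes no point of the sphere. A holomorphic vector field on $\Sigma$ gives one on the underlying sphere with at least three zeros, so it vanishes. Thus Theorem 1 applies.

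Let $X_6$ and $X_9$ be the two minimal resolutions. Let $X_7$ and $X_8$ be blow-ups of $X_6$ at one and two points.

*The surfaces.* Let $X$ be $X_6$ or $X_9$. It is ruled over $\mathbb{CP}^1$. Over a point of order $2$, the orbifold $M_\rho$ has two singularities of type $\frac12(1,1)$. Over a point of order $3$, it has singularities of types $\frac13(1,1)$ and $\frac13(1,2)$.

A reducible fibre of a ruling contains a $(-1)$-curve. The corresponding fibres of $X$ are therefore chains with self-intersections $(-2,-1,-2)$ and $(-3,-1,-2,-2)$. They contract as follows:
$$(-3,-1,-2,-2)\to(-2,-1,-2)\to(-1,-1)\to(0).$$
So $X$ is obtained from a Hirzebruch surface $\mathbb F_n$ by blowing up one point $Q_j$ in each special fibre, and then blowing up nodes of fibres. The number of blow-ups is $2+2+2=6$ or $2+2+2+3=9$.

Choose the last contraction in each fibre so that $n$ is minimal, and suppose that $n>0$. Every $Q_j$ lies on the negative section, since otherwise the other choice in that fibre would give $\mathbb F_{n-1}$. The fibrewise $\mathbb C^*$-action on $\mathbb F_n$ then fixes every $Q_j$. Its lifts fix the nodes of the fibres, so it lifts to $X$. This is impossible, because $X$ has no nonzero holomorphic vector field.

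Hence $n=0$. So $X$ is a blow-up of $\mathbb{CP}^1\times\mathbb{CP}^1$, and its ruling is induced by a projection, which we take to be the first.

*The classes.* Give the base of $M_\rho$ area $1$, and the fibre any area $\mu>0$. Then $[\omega]^2=2\mu$ and $[\omega]\cdot F=\mu$. By Gauss–Bonnet, $c_1\cdot[\omega]=2+\chi^{\rm orb}\mu$.

In case (A), $S(\omega)>0$, and
$$\frac{[\omega]\cdot F}{\sqrt{[\omega]^2}}=\sqrt{\mu/2}$$
takes every positive value.

In case (B),
$$\frac{c_1\cdot[\omega]}{\sqrt{[\omega]^2}}=\frac{2-\mu/6}{\sqrt{2\mu}}$$
takes every real value, and $S(\omega)=0$ at $\mu=12$.

The complex surfaces do not depend on $\mu$. Theorem 1 now gives both (A) and (B). ∎

**Remark 7.** The injectivity of $\rho$ on stabilizers is explicit in [RS1, Theorem D] and implicit in [RS2]. It cannot be dropped. Take a sphere with orbifold points of orders $(4,4,4)$, and send the three generators to the three involutions of the Klein four-group. The product metric can then have $S<0$. But the resolution of the underlying complex surface is $X_6$. Its anticanonical class is effective, so every Kähler class on it has $c_1\cdot[\omega]>0$.

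**Remark 8.** Theorem D of [RS2] restates Theorem 1 in terms of parabolically stable ruled surfaces. By the Mehta–Seshadri correspondence [RS1, Theorem 3.3.1], the iterated blow-up attached to such a surface is the minimal resolution of some $M_\rho$ with $\rho$ irreducible. That translation applies unchanged. We neither use it nor reprove it.

## References

Theorem and section numbers in [RS1] and [RS2] refer to the arXiv versions.

[AP] C. Arezzo and F. Pacard, *Blowing up and desingularizing constant scalar curvature Kähler manifolds*, Acta Math. 196 (2006), 179–228.

[AR] V. Apostolov and Y. Rollin, *ALE scalar-flat Kähler metrics on non-compact weighted projective spaces*, Math. Ann. 367 (2017); arXiv:1510.02226.

[BHPV] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[BJT] S. Boucksom, M. Jonsson and A. Trusiani, *Weighted extremal Kähler metrics on resolutions of singularities*, arXiv:2412.06096.

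[BR] O. Biquard and Y. Rollin, *Smoothing singular constant scalar curvature Kähler surfaces and minimal Lagrangians*, Adv. Math. 285 (2015); arXiv:1211.6957.

[CS] D. Calderbank and M. Singer, *Einstein metrics and complex singularities*, Invent. Math. 156 (2004), 405–443.

[RS1] Y. Rollin and M. Singer, *Non-minimal scalar-flat Kähler surfaces and parabolic stability*, Invent. Math. 162 (2005), 235–270; arXiv:math/0404423.

[RS2] Y. Rollin and M. Singer, *Construction of Kähler surfaces with constant scalar curvature*, J. Eur. Math. Soc. 11 (2009), 979–997; arXiv:math/0412405.

[S1] G. Székelyhidi, *On blowing up extremal Kähler manifolds*, Duke Math. J. 161 (2012); arXiv:1010.5130.

[S2] G. Székelyhidi, *An Introduction to Extremal Kähler Metrics*, Graduate Studies in Mathematics 152, Amer. Math. Soc., 2014.

[W] K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971), 299–308.
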